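\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\N{\mathbb N}
\renewcommand\P{\mathbb P}
\newcommand\cR{\mathcal R}
\newcommand\cQ{\mathcal Q}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cB{\mathcal B}
\newcommand\cO{\mathcal O}
\newcommand\fS{\mathfrak S}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fm{\mathfrak m}
\newcommand\alphahat{\widehat\alpha}
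\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{An $n!$ theorem for symbolic powers of symmetric sets of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calvo, Huizenga and Szemberg computed the Waldschmidt constant of the $H_4$ configuration by showing that its invariant forms, graded by degree and by order of vanishing, form a finitely generated ring. We study the corresponding ring of \emph{all} forms for an arbitrary orbit of the symmetric group $\fS_n$ in affine $n$-space. We prove that the extended symbolic Rees algebra of the orbit is Gorenstein, and that it is a free module of rank $n!$ over its invariants, which form an explicit polynomial ring. In particular the symbolic Rees algebra is Noetherian and Cohen--Macaulay. The same holds for orbits of suitable linear subspaces, among them the arrangements whose coordinate rings are the equivariant cohomology rings of Springer fibers of type $A$; all their symbolic powers are Cohen--Macaulay. The proof maps the spectrum of the ring of invariants to a quiver variety and uses the Procesi bundles of Bezrukavnikov and Kaledin. For orbits in the hyperplane at infinity even finite generation can fail.
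\end{abstract}
\keywords{symbolic Rees algebra, reflection group, quiver variety, Waldschmidt constant}
\subjclass[2020]{13A30, 13A50, 13H10, 14C20, 14N20}
\maketitle

\section{Introduction}

The polynomials in one variable which vanish to prescribed orders at finitely many points are described completely by the interpolation formulas of Newton and Hermite. In several variables there is no comparable description. Nagata's counterexample to Hilbert's fourteenth problem \cite{Nagata} exposed a basic obstacle: as the order of vanishing grows, essentially new polynomials may keep appearing. One therefore asks whether all orders of vanishing are governed by a single finitely generated algebra and, if they are, how good this algebra is.

\begin{definition}[Symbolic Rees algebras]
Let $S$ be a polynomial ring over $\C$ and let $I=\bigcap_i\fp_i$ be the ideal of a finite set $Z$ of points, or of linear subspaces of one and the same dimension, in projective space. Put $I^{(m)}=\bigcap_i\fp_i^m$, with $I^{(m)}=S$ for $m\le0$. The \emph{extended symbolic Rees algebra} of $Z$ is
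$$\cR=\bigoplus_{m\in\Z}I^{(m)}t^{-m}\subset S[t,t^{-1}],$$
and its part $\cR_{\ge0}$ with $m\ge0$ is the \emph{symbolic Rees algebra}. If $F\in I^{(m)}$ is a form of degree $d$, then $Ft^{-m}$ has \emph{bidegree} $(d,m)$. The \emph{Waldschmidt constant} $\alphahat(Z)$ is the infimum of $d/m$ over the bidegrees of non-zero elements with $m>0$.
\end{definition}

\begin{remark}
The symbolic Rees algebra is often not Noetherian. This happens for ten very general points of $\P^2$, where $\alphahat=\sqrt{10}$ by the recent proof of Nagata's conjecture \cite{OpenAI,Ito}. It also happens for certain monomial space curves \cite{GNW,GK}.
\end{remark}

\subsection*{Symmetric sets of points}
Suppose that $Z$ is an orbit of a finite reflection group $G$ and write $T=S^G$. Calvo, Huizenga and Szemberg \cite{CHS} introduced the bigraded ring
$$R=\bigoplus_{m\ge0}\frac{T\cap I^{(m)}}{T\cap I^{(m+1)}}=\cR^G/t\cR^G .$$
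For the $60$ points in $\P^3$ given by the root system $H_4$ they found, with the help of a computer, twelve generators of $R$, and they deduced that $\alphahat=18/5$. Waldschmidt constants for the remaining exceptional groups of rank four were determined in \cite{HHKMSS}. The ring $R$ suffices to compute $\alphahat$, but it records only the invariant forms. Our subject is the whole algebra $\cR$, for an infinite family of orbits in spaces of arbitrary dimension.

\subsection*{Orbits of the symmetric group}
Let $C$ be a standard graded polynomial ring in $c\ge1$ variables over $\C$. Let $n\ge2$ and let $G=\fS_n$ act on $S=C[x_1,\dots,x_n]$ by permuting the $x_j$. Choose arbitrary linear forms $p_1,\dots,p_n\in C$ and put
\begin{equation}\label{eq: I}
\fp=(x_1-p_1,\dots,x_n-p_n),\qquad I=\bigcap_{g\in G}g\fp .
\end{equation}
For $c=1$ this is the homogeneous ideal of an arbitrary orbit $Z\subset\C^n\subset\P^n$, for instance a slice of the Boolean cube. For larger $c$ it defines an orbit of linear subspaces.

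Let $a_1,\dots,a_k$ be the distinct elements among the $p_j$, occurring $\lambda_1\ge\dots\ge\lambda_k$ times. Let $w_1\le\dots\le w_n$ be the numbers
$$1,2,\dots,\lambda_1,\quad 1,2,\dots,\lambda_2,\quad\dots,\quad 1,2,\dots,\lambda_k$$
in increasing order, and let $\nu=\sum_i\binom{\lambda_i}{2}$.

\begin{theorem}\label{thm: main}
Let $I$ be as in \eqref{eq: I}.
\begin{enumerate}
\item The ring $A=\cR^G$ is a polynomial ring $C[t,\varphi_1,\dots,\varphi_n]$, where $\varphi_d=f_dt^{-w_d}$ for an explicit invariant form $f_d$ of degree $d$.
\item The algebra $\cR$ is a free $A$-module of rank $n!$.
\item The rings $\cR$ and $\bigoplus_{m\ge0}I^{(m)}/I^{(m+1)}$ are Gorenstein. The bigraded $G$-algebra
$$F_\lambda=\cR/(C_+,t,\varphi_1,\dots,\varphi_n)$$
depends only on $\lambda$. It is Gorenstein with socle in bidegree $\left(\binom n2,\nu\right)$, and it affords the regular representation.
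\item The symbolic Rees algebra $\bigoplus_{m\ge0}I^{(m)}$ is Noetherian and Cohen--Macaulay, and $S/I^{(m)}$ is Cohen--Macaulay for every $m\ge1$.
\end{enumerate}
\end{theorem}

Part (1) is elementary, and it already gives finite generation. The heart of the theorem is (2). It says that one list of $n!$ forms describes all symbolic powers simultaneously, with no relations.

\begin{corollary}\label{cor: basis}
There are forms $g_1,\dots,g_{n!}\in S$ and integers $0\le m_j\le\nu$ such that, for every $m$, the products
$$g_jf_1^{\beta_1}\cdots f_n^{\beta_n}\quad\text{with}\quad m_j+\beta_1w_1+\dots+\beta_nw_n\ge m$$
form a basis of $I^{(m)}$ over $C$. In particular $I^{(m)}=\sum_df_dI^{(m-w_d)}$ for all $m>\nu$.
\end{corollary}

The ideal $I$ itself is classical. For $c=1$ the Artinian reduction of $S/I$ is the cohomology ring of a Springer fiber \cite{DP,Tanisaki,GP}. If $a_1,\dots,a_k$ are the variables of $C$, then $S/I$ is its equivariant cohomology ring \cite{GM}. By part (4), these arrangements have Cohen--Macaulay symbolic powers, a property which among Stanley--Reisner ideals characterizes matroids \cite{MT,Varbaro}. As far as we know, Theorem \ref{thm: main} has not appeared before, apart from easy cases such as complete intersections and coordinate points.

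Theorem \ref{thm: main} is proved in Sections \ref{sec: invariants}, \ref{sec: quiver} and \ref{sec: Rees}.

\subsection*{The $n!$ theorem}
One always has $\dim F_\lambda\ge n!$, and part (2) is equivalent to equality. This has the same shape as the $n!$ theorem of Haiman \cite{Haiman}, conjectured by Garsia and Haiman \cite{GH}. When all $\lambda_i$ are equal, we show in Section \ref{sec: rectangle} that $F_\lambda$ is in fact a Garsia--Haiman algebra, by mapping $\Spec A$ to the Hilbert scheme of points in the plane. For general $\lambda$ we replace the Hilbert scheme by a family of cyclic quiver varieties, with a stability condition determined by $\lambda$. The deep input is then the existence of Procesi bundles, due to Bezrukavnikov and Kaledin \cite{BK}. What we add is the construction of the map and the identification of $\cR$ with a pullback along it.

\subsection*{Orbits in $\P^{n-1}$}
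In the setting of \cite{CHS} a reflection group acting on $\C^n$ is made to act on $\P^{n-1}$. Let $G(r,1,n)$, for $r\ge1$, be the group of monomial matrices whose non-zero entries are $r$th roots of unity. Thus $G(1,1,n)=\fS_n$ and $G(2,1,n)=W(B_n)$.

\begin{theorem}\label{thm: projective}
Let $Z\subset\P^{n-1}$ be the $G(r,1,n)$-orbit of $(p_1:\dots:p_n)$.
\begin{enumerate}
\item If $\sum p_j^r\ne0$, then $R$ is a polynomial ring and the symbolic Rees algebra of $Z$ is Noetherian.
\item If moreover $r=1$, or if no $p_j$ is zero, then $\cR$ is Gorenstein and free over its invariants, and the symbolic Rees algebra is Cohen--Macaulay.
\item For $r=1$ and $n=17$ there is an orbit with $\sum p_j=0$ for which neither $R$ nor the symbolic Rees algebra is finitely generated.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec: projective}, together with a formula for $\alphahat(Z)$ in case (1). We do not know whether (2) holds for $r\ge2$ when some coordinates vanish, and our method does not apply to the exceptional groups.

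\section{The ring of invariants}\label{sec: invariants}

\subsection{Fundamental invariants}
Consider the diagram with columns of heights $\lambda_1,\dots,\lambda_k$. Its cells are the pairs $(i,w)$ with $1\le w\le\lambda_i$. Number them from $1$ to $n$, first by increasing $w$ and, within a row, by increasing $i$. The $d$th cell is then $(i_d,w_d)$, with $w_d$ as in the Introduction. Put $b_d=a_{i_d}$. We define $f_0=1,f_1,\dots,f_n$ by the Newton expansion
\begin{equation}\label{eq: Newton}
f(z):=\prod_{j=1}^n(z-x_j)=\sum_{d=0}^nf_d\prod_{l>d}(z-b_l).
\end{equation}
Each $f_d$ is an invariant form of degree $d$. Up to signs, the $f_d$ are related to the elementary symmetric polynomials $e_d$ by a unitriangular matrix over $C$. Hence $T=S^G=C[f_1,\dots,f_n]$.

Put $y_j=x_j-p_j$, so that $S=C[y_1,\dots,y_n]$. We write $\ord$ for the order with respect to $\fp=(y_1,\dots,y_n)$.

\begin{lemma}\label{lem: orders}
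We have $\ord f_d=w_d$. The initial forms of $f_1,\dots,f_n$ are a homogeneous system of parameters of $\Frac(C)[y_1,\dots,y_n]$. In particular they are algebraically independent over $C$.
\end{lemma}
\begin{proof}
Let $y^{(i)}$ be the set of those $y_j$ for which $p_j=a_i$. For a cell $(i,w)$ let $\gamma_{i,w}$ be the coefficient of $(z-a_i)^{\lambda_i-w}$ in the Taylor expansion of $f$ at $a_i$. Then
$$\gamma_{i,w}=(-1)^w\prod_{l\ne i}(a_i-a_l)^{\lambda_l}\cdot e_w(y^{(i)})+(\text{terms of order}>w).$$
By \eqref{eq: Newton}, $f_d$ is the sum of the residues of $f(z)/\prod_{l\ge d}(z-b_l)$ at its finite poles. In each column, the cells numbered $l\ge d$ form a top segment, possibly empty. Therefore $f_d$ is a $\Frac(C)$-linear combination of the $\gamma_{i_l,w_l}$ with $l\ge d$, and $\gamma_{i_d,w_d}$ occurs with non-zero coefficient. So $\ord f_d=w_d$, and the initial forms of the $f_d$ arise from the system of parameters $e_w(y^{(i)})$ by an invertible triangular substitution.
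\end{proof}

An invariant form lies in $I^{(m)}$ as soon as it lies in $\fp^m$. By the lemma, $T\cap I^{(m)}$ is spanned over $C$ by the monomials $f^\beta$ with $\sum\beta_dw_d\ge m$. Thus
$$A=\cR^G=C[t,\varphi_1,\dots,\varphi_n],\qquad\varphi_d=f_dt^{-w_d},$$
which is part (1) of Theorem \ref{thm: main}. We call the point $(C_+,t,\varphi_1,\dots,\varphi_n)$ of $\Spec A$ the \emph{origin}.

\subsection{The algebra $\cR$ as a normalization}\label{ssec: normalization}
Extend $\ord$ to a valuation $v$ of $K=\Frac(S)(t)$ by $v(\sum F_jt^j)=\min_j(\ord F_j+j)$. Then $\cR$ consists of the elements of $S[t^{\pm1}]$ on which all $G$-conjugates of $v$ are non-negative, so it is a normal domain. It is integral over its invariants. Hence $\cR$ is the integral closure of $A$ in $K$, and it is a finite $A$-module of rank $n!$.

The center of $v$ on $A$ is $tA$, and $v(t)=1$. So the height one primes of $\cR$ containing $t$ correspond to the conjugates of $v$, and they are unramified over $A$. After inverting $t$ the extension becomes $T[t^{\pm1}]\subset S[t^{\pm1}]$, whose different is generated by the Vandermonde determinant. This determinant has order $\nu$. Consequently the different of $\cR$ over $A$, as a divisorial ideal, is generated by
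\begin{equation}\label{eq: delta}
\delta=t^{-\nu}\prod_{i<j}(x_i-x_j).
\end{equation}

We will recognize $\cR$ by the following criterion.

\begin{lemma}\label{lem: recognition}
Let $\Omega\subset\Spec A$ be an open neighborhood of the origin and let $\cB$ be a sheaf of $\cO_\Omega$-algebras, locally free of finite rank. Suppose that $\cB$ is isomorphic to $S[t^{\pm1}]$ over $\Omega\cap\{t\ne0\}$, and that it is \'etale over the generic point of $\{t=0\}$. Then $\cB\cong\cR|_\Omega$, and $\cR$ is a free $A$-module.
\end{lemma}
\begin{proof}
The algebra $\cB$ embeds in $K$, is Cohen--Macaulay, and is regular in codimension one. It is therefore normal, and it is the integral closure of $\cO_\Omega$ in $K$. Give an element of bidegree $(d,m)$ the degree $2d-m$. Since $w_d\le d$, all variables of $A$ have positive degree. A finite graded $A$-module which is free at the origin is free.
\end{proof}

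\section{The quiver variety}\label{sec: quiver}

If $k=1$, then $\cR=C[t,y_1/t,\dots,y_n/t]$, which is free over its invariants. In this section and in \S\S\ref{ssec: family}--\ref{ssec: free} we assume $k\ge2$.

\subsection{Representations}
A \emph{representation} over a point of $\Spec C$ consists of $n$-dimensional vector spaces $V_0,\dots,V_{k-1}$ and $V_k=V_0$, linear maps
$$X_j:V_{j-1}\to V_j,\qquad Y_j:V_j\to V_{j-1}\qquad(1\le j\le k),$$
a vector $\xi\in V_0$ and a covector $\xi^*\in V_0^*$, such that
\begin{equation}\label{eq: moment}
X_jY_j-Y_{j+1}X_{j+1}=a_{j+1}-a_j\quad(1\le j<k),\qquad X_kY_k-Y_1X_1+\xi\xi^*=a_1-a_k .
\end{equation}
A \emph{subrepresentation} $U$ is a collection of subspaces $U_j\subset V_j$ preserved by the maps $X_j$ and $Y_j$. For $\theta=(\theta_0,\dots,\theta_{k-1})\in\Q^k$ put $\theta(U)=\sum_j\theta_j\dim U_j$. The representation $V$ is \emph{$\theta$-stable} if
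\begin{itemize}
\item[(S1)] $\theta(U)>0$ for every subrepresentation $U\ne0$ with $\xi^*(U_0)=0$, and
\item[(S2)] $\theta(U)>\theta(V)$ for every subrepresentation $U\ne V$ with $\xi\in U_0$.
\end{itemize}
This is an open condition in families. Let $\Gamma=\mu_k^n\rtimes\fS_n$ act on $\C^{2n}=(\C^2)^n$, where $\mu_k\subset\mathrm{SL}_2(\C)$ is diagonal. We use the following known results.

\begin{theorem}\label{thm: known}
For $\theta$ outside a finite union of hyperplanes the following hold.
\begin{enumerate}
\item \textup{\cite{King,Nakajima}} The $\theta$-stable representations have a fine moduli space, which is smooth of relative dimension $2n$ over $\Spec C$.
\item \textup{\cite{Gordon,BC}} Its fiber $\cQ_0$ over $0\in\Spec C$ is irreducible, and the natural map
$$\pi_0:\cQ_0\to\C^{2n}/\Gamma=\Sym^n(\C^2/\mu_k)$$
to the affine quotient is a projective symplectic resolution.
\item \textup{\cite{Kaledin}} The map $\pi_0$ is semismall: $2\codim W\ge\codim\pi_0(W)$ for every irreducible closed $W\subset\cQ_0$.
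\item \textup{\cite{BK}, see also \cite{Losev}} There is a vector bundle $\cP$ on $\cQ_0$ with an isomorphism of $\C[\C^{2n}]^\Gamma$-algebras $\End(\cP)\cong\C[\C^{2n}]\rtimes\Gamma$.
\end{enumerate}
\end{theorem}

Fix such a $\theta$ with $\sum_j\theta_j>0$. Let $\cQ$ be the connected component of the moduli space containing $\cQ_0$. Let $\cQ^\circ$ be the open subset of the moduli space on which all $Y_j$ are invertible.

\begin{lemma}\label{lem: Hilb}
We have $\cQ^\circ\cong\Hilb^n(\C\times\C^*)\times\Spec C$. It is a dense open subset of $\cQ$, and $\xi^*=0$ on $\cQ$.
\end{lemma}
\begin{proof}
Identify $V_0,\dots,V_{k-1}$ by means of $Y_1,\dots,Y_{k-1}$, and put $\tau=Y_k$ and $z=X_1+a_1$. The first equations in \eqref{eq: moment} say that $Y_jX_j=z-a_j$ for all $j$, and the last one becomes
$$[z,\tau]+(\tau\xi)\xi^*=0.$$
In a subrepresentation all $U_j$ have the same dimension. Since $\sum\theta_j>0$, stability means that $\xi$, or equivalently $\tau\xi$, generates $V_0$ under $z$ and $\tau$. This forces $\xi^*=0$ by \cite[Proposition 2.8]{NakajimaBook}, and we obtain the matrix description of the Hilbert scheme. In particular $\cQ^\circ$ is connected and meets $\cQ_0$. It is therefore a dense open subset of the smooth connected variety $\cQ$.
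\end{proof}

Put $P(z)=\prod_{i=1}^k(z-a_i)$ and consider the family of surfaces
$$\Sigma=\{(z,\tau,\eta):\tau\eta=P(z)\}\longrightarrow\Spec C.$$
Its central fiber is $\Sigma_0=\C^2/\mu_k$. Since $\xi^*=0$, the endomorphisms
$$z=Y_1X_1+a_1,\qquad\tau=Y_1\cdots Y_k,\qquad\eta=X_k\cdots X_1$$
of $V_0$ commute and satisfy $\tau\eta=P(z)$. Their joint spectrum defines a morphism
$$\pi:\cQ\to\Sym^n\Sigma=\Sigma^n/G,$$
where products are taken over $\Spec C$. It restricts to $\pi_0$ on $\cQ_0$ and to the Hilbert--Chow morphism on $\cQ^\circ$.

\subsection{Ordering the points}
Let $\cM$ be the integral closure of $\cO_\cQ$ in the function field of $\Sigma^n$. Let $\cM_0$ be the integral closure of $\cO_{\cQ_0}$ in the function field of $\Sigma_0^n$. Both are reflexive sheaves of rank $n!$. They are easy to describe on two open sets.
\begin{itemize}
\item[(a)] Where the $n$ points of the joint spectrum are distinct, they are the pullbacks of the \'etale $G$-covers given by $\Sigma^n$ and $\Sigma_0^n$.
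\item[(b)] On the part of $\cQ^\circ$ where $\xi$ is a cyclic vector for $z$, they are the splitting algebra of the characteristic polynomial $\chi$ of $z$, obtained by adjoining its $n$ roots universally.
\end{itemize}
For (b), note that this part of $\Hilb^n(\C\times\C^*)$ is open in an affine space, whose coordinates are the coefficients of $\chi$ and those of the polynomial expressing $\tau$ in terms of $z$. Replacing the coefficients of $\chi$ by its roots gives a smooth variety, which is therefore the normalization.

\begin{proposition}\label{prop: locally free}
The sheaf $\cM$ is locally free in a neighborhood of $\cQ_0$.
\end{proposition}

To prepare the proof, let $D_2,D_3\subset\Sym^n\Sigma_0$ be the loci where at least two, respectively three, of the points coincide. They are irreducible of codimensions $2$ and $4$ (with $D_3$ empty if $n=2$). Let $H$ be the locus where $\tau$ vanishes at one of the points, so that $\cQ_0\setminus\cQ^\circ=\pi_0^{-1}(H)$. Then $D_2\cap H$ and $D_3\cap H$ have codimensions at least $3$ and $5$. By semismallness, inside $\cQ_0$ we have
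\begin{equation}\label{eq: codim}
\codim\pi_0^{-1}(D_2\cap H)\ge2,\qquad\codim\pi_0^{-1}(D_3\cap H)\ge3.
\end{equation}
Thus every codimension one point of $\cQ_0$ is of type (a), except for the generic point $\zeta$ of the Hilbert--Chow divisor, which is of type (b).

\begin{lemma}\label{lem: M0}
The sheaf $\cM_0$ is locally free.
\end{lemma}
\begin{proof}
Let $\cP$ be as in Theorem \ref{thm: known}(4). The algebra $\C(\C^{2n})\rtimes\Gamma$ is a matrix algebra over $\C(\cQ_0)$ with simple module $\C(\C^{2n})$. So the generic fiber of $\cP$ is this module. The direct summand $\cP'=\cP^{\mu_k^n}$ is a vector bundle. We view it as a $G$-stable subsheaf of the constant sheaf $\C(\Sigma_0^n)$, closed under multiplication by $\C[\Sigma_0^n]$. Its invariants form a line bundle, and after a twist we may assume that $(\cP')^G=\cO_{\cQ_0}$.

By (a) and (b), at every codimension one point $\cM_0$ is generated over $\cO_{\cQ_0}$ by $\C[\Sigma_0^n]$. So at such a point $\cP'$ is a $G$-stable fractional ideal of the semilocal Dedekind domain $\cM_0$, that is, a power $J^e$ of its Jacobson radical. At points of type (a) the extension is unramified, and $(\cP')^G=\cO_{\cQ_0}$ gives $e=0$. At $\zeta$ the ramification index is $2$, and we get $e\in\{0,-1\}$. Hence $\cP'$ agrees in codimension one either with $\cM_0$ or with its inverse different $\cM_0^\vee$. All these sheaves are reflexive, so $\cM_0$ is isomorphic to $\cP'$ or to its dual.
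\end{proof}

To pass from $\cQ_0$ to $\cQ$ we use a known Lefschetz type argument, going back to \cite{SGA2}; compare also \cite{Kollar}. We include the proof.

\begin{lemma}\label{lem: Lefschetz}
Let $(O,\fm)$ be a regular local ring, let $q_1,\dots,q_c$ be part of a regular system of parameters, and put $O_0=O/(q_1,\dots,q_c)$. Let $M$ be a finite reflexive $O$-module. Let $U\subset\Spec O_0$ be an open subset whose complement has codimension at least $3$. If $M$ is free at every point of $U$ and $M|_U$ is a trivial bundle, then $M$ is free.
\end{lemma}
\begin{proof}
First let $c=1$ and $q=q_1$. We may assume that $\fm\notin U$, so that $\dim O_0\ge3$. By induction on the dimension, $M$ is free at all non-maximal primes containing $q$. So $M/qM$ is a vector bundle on the punctured spectrum $U'$ of $O_0$, and it is trivial because it is trivial on $U$. It follows that $H^2_\fm(M/qM)=H^1(U',M/qM)=0$. Hence multiplication by $q$ is surjective on $H^2_\fm(M)$.

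The module $H^2_\fm(M)$ is Matlis dual to $\Ext^{\dim O-2}_O(M,O)$. The latter has finite length, since at non-maximal primes the reflexive module $M$ has projective dimension at most $\dim O-3$. By Nakayama's lemma $H^2_\fm(M)=0$. Therefore $\depth M\ge3$ and $\depth M/qM\ge2$. So $M/qM=H^0(U',M/qM)$ is free, and then so is $M$.

Now let $c>1$ and $O_1=O/(q_2,\dots,q_c)$. By the case just treated, the reflexive hull of the $O_1$-module $M\otimes O_1$ is free. Let $U_1$ be the set of points of $\Spec O_1$ at which $M$ is free. On $U_1$ the module $M\otimes O_1$ equals its reflexive hull, so it is trivial there. The complement of $U_1$ meets $\{q_1=0\}$ inside the complement of $U$, so it has codimension at least $3$ in $\Spec O_1$. We conclude by induction on $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: locally free}]
Let $U=\cQ_0\setminus\pi_0^{-1}(D_3\cap H)$. By \eqref{eq: codim} its complement in $\cQ_0$ has codimension at least $3$.

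We check that $\cM$ is free at every point $x\in U$. On the product $\cQ^\circ$ the sheaf $\cM$ is pulled back from $\cM_0$, so there it is locally free by Lemma \ref{lem: M0}. If $x\notin\cQ^\circ$, then no three points of $\pi(x)$ coincide. The stabilizer in $G$ of a closed point of $\Spec\cM$ over a closed point $x$ of this kind is therefore abelian. The completed local ring at that point is a normal Galois extension of $\widehat\cO_{\cQ,x}$ with abelian group, hence a direct sum of reflexive modules of rank one. These are free because $\cQ$ is smooth.

So $\cM|_U$ is a locally free sheaf of algebras on $U$. It is normal over the codimension one points of $U$, since each of them is of type (a) or lies in the product $\cQ^\circ$. Hence it is normal, and $\cM|_U=\cM_0|_U$. By Lemma \ref{lem: M0}, the hypotheses of Lemma \ref{lem: Lefschetz} hold in the local ring of $\cQ$ at any point of $\cQ_0$, with $q_1,\dots,q_c$ the variables of $C$.
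\end{proof}

\section{The symbolic Rees algebra}\label{sec: Rees}

\subsection{A family of representations}\label{ssec: family}
Evaluate \eqref{eq: Newton} by Horner's rule: put $h_0=1$ and $h_d=(z-b_d)h_{d-1}+f_d$. Then $h_d$ is monic of degree $d$ in $z$, and $h_n=f$. The elements
$$\varepsilon_d=t^{1-w_d}h_{d-1}\qquad(1\le d\le n)$$
form a basis of $A[t^{-1}][z]/(f)$ over $A[t^{-1}]$, with $\varepsilon_1=1$. They satisfy
\begin{equation}\label{eq: z}
(z-a_j)\,\varepsilon_d=(a_{i_d}-a_j)\,\varepsilon_d+t^{w_{d+1}-w_d}\,\varepsilon_{d+1}-t\varphi_d\,\varepsilon_1,
\end{equation}
where the middle term is omitted for $d=n$. For $0\le j\le k$ let $L_j$ be the free $A$-module with basis
$$\varepsilon_d^{(j)}=\begin{cases}t\,\varepsilon_d&\text{if }i_d\le j,\\ \varepsilon_d&\text{if }i_d>j.\end{cases}$$
Thus $L_0\supset L_1\supset\dots\supset L_k=tL_0$.

\begin{lemma}
We have $(z-a_j)L_{j-1}\subset L_j$ for $1\le j\le k$.
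\end{lemma}
\begin{proof}
By \eqref{eq: z}, $L_0$ is stable under $z$. If $i_d<j$, then $(z-a_j)t\varepsilon_d\in tL_0\subset L_j$. Suppose that $i_d\ge j$. The first term in \eqref{eq: z} vanishes if $i_d=j$ and lies in $L_j$ if $i_d>j$. If the cell $d$ ends a row, the second term lies in $tL_0$. Otherwise it equals $\varepsilon_{d+1}$, and $i_{d+1}=i_d+1>j$. The third term lies in $tL_0$.
\end{proof}

Identify $L_k$ with $L_0$ by $\varepsilon_d^{(k)}\mapsto\varepsilon_d^{(0)}$. Let $X_j:L_{j-1}\to L_j$ be multiplication by $z-a_j$, let $Y_j:L_j\to L_{j-1}$ be the inclusion, and put $\xi=\varepsilon_1\in L_0$ and $\xi^*=0$. The equations \eqref{eq: moment} hold, so this is a family of representations over $\Spec A$. For this family
\begin{equation}\label{eq: tau eta}
\tau=t,\qquad\eta=P(z)/t.
\end{equation}

\subsection{Stability}
Define $\vartheta:\Z\to\Z$ by
$$\vartheta\bigl(i+k(w-1)\bigr)=w-\lambda_i\qquad(1\le i\le k,\ w\in\Z),$$
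and put $\theta_s=\vartheta(s+1)-\vartheta(s)$. Since $\vartheta(s+k)=\vartheta(s)+1$, the number $\theta_s$ depends only on $s$ modulo $k$, and $\theta_0+\dots+\theta_{k-1}=1$.

\begin{proposition}\label{prop: stable}
The representation $V$ at the origin of $\Spec A$ is $\theta$-stable.
\end{proposition}
\begin{proof}
Put $s_d=i_d+k(w_d-1)$. Then $1=s_1<\dots<s_n$ are exactly the positive integers $s$ with $\vartheta(s)\le0$. Consequently
\begin{equation}\label{eq: min}
\sum_{s\in E}\vartheta(s)>\sum_{d=1}^n\vartheta(s_d)\quad\text{for every set $E\neq\{s_1,\dots,s_n\}$ of $n$ positive integers.}
\end{equation}
For $s_d-k\le s<s_d$ write $[d,s]$ for the basis vector $\varepsilon_d^{(j)}$ with $j\equiv s\pmod k$. Put $[d,s]=0$ for all other pairs $(d,s)$. Then $\xi=[1,0]$, and at the origin the maps are
$$Y[d,s]=[d,s-1],\qquad X[d,s]=[d+1,s+1].$$
Indeed, $Y_j$ sends $\varepsilon_d^{(j)}$ to $\varepsilon_d^{(j-1)}$ unless $j=i_d$, when the image is zero. By \eqref{eq: z}, $X_j$ sends $\varepsilon_d^{(j-1)}$ to $\varepsilon_{d+1}^{(j)}$ unless $d=n$, or the cell $d$ ends a row and $j>i_d$. In these two cases the image is zero.

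Grade each $V_j$ by the index $d$. The graded pieces have dimension one, and $X$, $Y$ and $\xi$ are homogeneous. The initial subspaces of a subrepresentation $U$ thus form a subrepresentation with the same dimensions, which is spanned by basis vectors and contains $\xi$ if $U$ does. So we may assume that $U$ is spanned by basis vectors. Stability under $Y$ gives
$$U=\langle\,[d,s]:s_d-k\le s<M_d\,\rangle\qquad\text{for some integers } s_d-k\le M_d\le s_d .$$

We claim that $M_d<M_{d+1}$. This is clear if $M_d<s_{d+1}-k$. Otherwise $[d,M_d-1]$ is a non-zero vector of $U$, its image $[d+1,M_d]$ under $X$ is non-zero, and the claim follows. Next, summing telescopically,
$$\theta(U)=\sum_d\vartheta(M_d+k)-\sum_d\vartheta(s_d),\qquad\theta(U)-\theta(V)=\sum_d\vartheta(M_d)-\sum_d\vartheta(s_d).$$
The numbers $M_d+k$ are distinct and positive, and they coincide with the $s_d$ only if $U=0$. So \eqref{eq: min} gives (S1). If $\xi\in U$, then $M_1=1$. In this case the $M_d$ are themselves distinct and positive, and they coincide with the $s_d$ only if $U=V$. So \eqref{eq: min} gives (S2).
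\end{proof}

\subsection{Freeness}\label{ssec: free}
We now prove part (2) of Theorem \ref{thm: main}. Stability of a given representation amounts to finitely many strict inequalities in $\theta$. We may therefore perturb $\theta$ so that Theorem \ref{thm: known} applies, while Proposition \ref{prop: stable} and the inequality $\sum\theta_j>0$ remain valid. Our family then defines a morphism
$$\iota:\Omega\to\cQ$$
on an open neighborhood $\Omega\subset\Spec A$ of the origin, and it sends the origin into $\cQ_0$. By Proposition \ref{prop: locally free} we can shrink $\Omega$ so that $\cB=\iota^*\cM$ is locally free. It remains to check the two conditions of Lemma \ref{lem: recognition}.

Over $\{t\ne0\}$ the maps $Y_j$ are invertible, and $\xi=1$ is a cyclic vector for $z$, whose characteristic polynomial is $f$. By (b), $\cB$ is there the splitting algebra of $f$ over $T[t^{\pm1}]$, which is $S[t^{\pm1}]$.

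Each $P(x_j)$ lies in $I$, so $\eta_j=P(x_j)/t$ lies in $\cR$. By \eqref{eq: tau eta}, the pullback to $\Spec\cR$ of the joint spectrum consists of the points $(x_j,t,\eta_j)$. This is clear where $t\ne0$, hence it holds everywhere. In the residue field of the valuation $v$ we have
$$x_j=p_j,\qquad\eta_j=P'(p_j)\cdot y_j/t,$$
where $P'(p_j)\ne0$ and the classes of the $y_j/t$ are algebraically independent over $C$. So the $n$ points are distinct over the generic point of $\{t=0\}$, and $\cB$ is \'etale there by (a).

By Lemma \ref{lem: recognition}, $\cR$ is a free $A$-module. \qed

\subsection{The Gorenstein property}
From now on $k\ge1$ is arbitrary. Being free over $A$, the ring $\cR$ is Cohen--Macaulay. Its canonical module $\Hom_A(\cR,A)$ is the inverse different. By \eqref{eq: delta} it is freely generated by the map $F\mapsto\Tr(F/\delta)$. Hence $\cR$ is Gorenstein, and so are its quotients $\cR/t\cR=\bigoplus_mI^{(m)}/I^{(m+1)}$ and $F_\lambda$ by regular sequences. The socle of $F_\lambda$ has the bidegree of $\delta$, which is $\left(\binom n2,\nu\right)$. The isotypic components of $\cR$ are free over $A$, so $F_\lambda$ affords the same representation as the generic fiber $K$, namely the regular one.

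To see that $F_\lambda$ depends only on $\lambda$, let $A^{\rm u}\subset\cR^{\rm u}$ be the rings obtained when $a_1,\dots,a_k$ are the variables of the coefficient ring $C^{\rm u}$. This extension is finite and flat, so its branch locus is a divisor. By \eqref{eq: delta} this divisor is $\{\delta^2=0\}$. For any $C$ and any distinct $a_i\in C$, the algebra $\cR^{\rm u}\otimes_{C^{\rm u}}C$ is free over $A^{\rm u}\otimes_{C^{\rm u}}C=A$, and it becomes $S[t^{\pm1}]$ after inverting $t$. It is \'etale over the generic point of $\{t=0\}$, because $\delta^2\in A$ is not divisible by $t$. Lemma \ref{lem: recognition} gives
$$\cR=\cR^{\rm u}\otimes_{C^{\rm u}}C$$
inside $S[t^{\pm1}]$. This proves part (3). \qed

\begin{proof}[Proof of Corollary \ref{cor: basis}]
The algebra $F_\lambda$ is a quotient of $\cR/t\cR$, so its bidegrees $(d,m)$ have $m\ge0$. By Gorenstein duality they also have $m\le\nu$. Lift a bihomogeneous basis of $F_\lambda$ to elements $g_jt^{-m_j}$ of $\cR$. These form a basis over $A$. Comparing coefficients of $t^{-m}$ gives the basis of $I^{(m)}$. If $m>\nu$, then every element of this basis has $\beta\ne0$.
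\end{proof}

\subsection{The Cohen--Macaulay property}\label{ssec: CM}
By Corollary \ref{cor: basis}, $S/I^{(m)}$ is a finite free $C$-module, so it is Cohen--Macaulay.

Let $A_{\ge e}$ be the part of $A$ in bidegrees $(d,m)$ with $m\ge e$. The ring $A_{\ge0}$ is an affine semigroup ring. As a module over it,
$$\cR_{\ge0}\cong\bigoplus_jA_{\ge-m_j}.$$
Put $N=\sum_dw_d=\nu+n$. Let $A'$ be spanned over $C$ by the monomials $t^b\varphi^\gamma$ with $b\in\N$, $\gamma\in\frac1N\N^n$ and $\sum w_d\gamma_d\ge b$. This is a normal affine semigroup ring, so it is Cohen--Macaulay by \cite{Hochster}, and it is finite over $A_{\ge0}$. Decompose it according to the class of $\gamma$ modulo $\Z^n$. For $0\le e<N$, the summand belonging to $(e/N,\dots,e/N)$ is isomorphic to $A_{\ge-e}$. Since $0\le m_j\le\nu<N$, each $A_{\ge-m_j}$ is a finite maximal Cohen--Macaulay module over $A_{\ge0}$. Hence $\cR_{\ge0}$ is Noetherian and Cohen--Macaulay. The proof of Theorem \ref{thm: main} is complete. \qed

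\section{The rectangular configurations}\label{sec: rectangle}

Suppose that $\lambda_1=\dots=\lambda_k=\ell$, so that $n=k\ell$ and $w_d=\lceil d/k\rceil$. The middle slice of the Boolean cube is the case $k=2$. Here we can also name generators of $\cR$ as an algebra.

We use the theorem of Haiman \cite{Haiman} that the reduced fiber product of $\Hilb^n(\C^2)$ and $(\C^2)^n$ over $\Sym^n(\C^2)$, called the isospectral Hilbert scheme, is normal and flat over $\Hilb^n(\C^2)$. Its fiber over the monomial ideal with diagram $\mu$ is the Garsia--Haiman algebra, whose bigraded Frobenius series is the modified Macdonald polynomial $\widetilde H_\mu$.

\begin{proposition}\label{prop: rectangle}
The algebra $\cR$ is generated over $S[t]$ by the $2n$ elements
$$P(x_1)/t,\ \dots,\ P(x_n)/t,\qquad\varphi_1,\ \dots,\ \varphi_n.$$
Moreover $F_\lambda$ is the Garsia--Haiman algebra of the ideal $(z^k,\eta^\ell)\subset\C[z,\eta]$, with $z$ of bidegree $(1,0)$ and $\eta$ of bidegree $(k,1)$.
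\end{proposition}
\begin{proof}
Divide \eqref{eq: Newton} by $t^\ell$ and write $\eta$ for $P(z)/t$. This leads to the equations
$$P(z)-t\eta=0,\qquad\eta^\ell+\sum_{d=1}^n\varphi_d\,\eta^{\ell-w_d}\prod_{i>i_d}(z-a_i)=0$$
in $A[z,\eta]$. They are homogeneous for the positive grading used in Lemma \ref{lem: recognition}, and at the origin they reduce to the regular sequence $z^k,\eta^\ell$. So they define a finite flat family of degree $n$, and hence a morphism $\Spec A\to\Hilb^n(\C^2)$. Let $\cB$ be the pullback of the isospectral Hilbert scheme. It is locally free over $A$ and generated by the coordinates of the $n$ points.

Where $t\ne0$ the family projects isomorphically onto $\{f=0\}$ in the $z$-line. As in (b), $\cB$ is there the splitting algebra $S[t^{\pm1}]$, and the points are $(x_j,P(x_j)/t)$. We saw in \S\ref{ssec: free} that these points are distinct over the generic point of $\{t=0\}$. By Lemma \ref{lem: recognition}, $\cB=\cR$.
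\end{proof}

\section{The configurations in $\P^{n-1}$}\label{sec: projective}

We prove Theorem \ref{thm: projective}. Now $p_1,\dots,p_n$ are complex numbers, $G=G(r,1,n)$ and $S=\C[x_1,\dots,x_n]$.

\subsection{Finite generation}
Assume that $\sum p_j^r\ne0$. For each non-zero value occurring $\lambda_i$ times among the $p_j^r$, write down $1,2,\dots,\lambda_i$. If $\lambda_0$ coordinates vanish, write down also $r,2r,\dots,\lambda_0r$. Let $1=w_1\le\dots\le w_n$ be the resulting list.

\begin{proposition}\label{prop: Grn}
The ring $R$ is a polynomial ring on generators of bidegrees $(r,0)$ and $(rd,w_d)$ for $2\le d\le n$. Therefore
$$\alphahat(Z)=\min_{2\le d\le n}\frac{rd}{w_d}.$$
\end{proposition}
\begin{proof}
Each entry $w_d$ of the list comes from one of the values $p_j^r$; call this value $b_d$. Define polynomials $f_d$ on $\C^n$ by \eqref{eq: Newton}, with $x_j^r$ in place of $x_j$. At $p$ the function $x_j^r-p_j^r$ has order $1$ if $p_j\ne0$, and order $r$ otherwise. The proof of Lemma \ref{lem: orders} applies with these weights. It shows that $f_d$ has order $w_d$ at $p$, and that the initial forms are a homogeneous system of parameters.

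Put $q=\sum x_j^r/\sum p_j^r$. The hypersurface $\{f_1=0\}$ is $\{q=1\}$. It is smooth and \'etale over $\P^{n-1}$. The initial form of $f_1$ is linear, so on this hypersurface $f_2,\dots,f_n$ keep their orders and have algebraically independent initial forms. Homogenize $f_d$ to an invariant form of degree $rd$ by means of $q$. Then $T=\C[q,f_2,\dots,f_n]$, and the description of $R$ follows. The product of the $G$-translates of a form shows that invariant forms suffice to compute $\alphahat(Z)$, as in \cite{CHS}.
\end{proof}

For the point $(1:1:0:0)$ and $r=2$ the list is $1,2,2,4$. This recovers the value $\alphahat=2$ found in \cite{CHS} for the $D_4$ configuration.

By the proposition, $\cR^G$ is a polynomial ring. As in \S\ref{ssec: normalization}, $\cR$ is its integral closure in a finite field extension. So $\cR$ is finitely generated, and hence so is $\cR_{\ge0}$. This proves part (1).

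\subsection{The Gorenstein and Cohen--Macaulay properties}
Let $r=1$. The affine orbit of $p$ in $\C^n\subset\P^n$ lies in the hyperplane $\{f_1=0\}$, where $f_1=x_0\sum p_j-\sum x_j$. Since $\sum p_j\ne0$, we have $\C[x_0,\dots,x_n]=S[f_1]$, and the ideal of the affine orbit is generated by $f_1$ and the ideal of $Z$. Its extended symbolic Rees algebra is therefore the polynomial ring $\cR[\varphi_1]$. Dividing by $\varphi_1$ in Theorem \ref{thm: main}, we find that $\cR$ is Gorenstein and free over its invariants. The argument of \S\ref{ssec: CM}, with $N=\nu+n-1$, shows that $\cR_{\ge0}$ is Cohen--Macaulay.

Let $r\ge2$ and suppose that no $p_j$ is zero. Then $Z$ is the full preimage of the $\fS_n$-orbit $Z'$ of $(p_1^r:\dots:p_n^r)$ under the coordinatewise $r$th power map. This map is flat, and it is \'etale along $Z$. So the symbolic powers of the ideal of $Z$ are the extensions of those of $Z'$. Thus $\cR$ and $\cR_{\ge0}$ arise from the corresponding algebras of $Z'$ by adjoining $r$th roots of the $n$ variables. These are free extensions with complete intersection fibers, and they do not change the ring of invariants. This proves part (2).

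\begin{example}
Let $Z\subset\P^3$ consist of the six permutations of $(1:1:0:0)$. The Garsia--Haiman algebra of $(z^2,\eta^2)$ has Hilbert series $(1+3z+2z^2)+(3+6z+3z^2)\eta+(2+3z+z^2)\eta^2$. By Proposition \ref{prop: rectangle},
$$\sum_{d,m}\dim\left(I^{(m)}/I^{(m+1)}\right)_du^dv^m=\frac{(1+3u+2u^2)+(3u^2+6u^3+3u^4)v+(2u^4+3u^5+u^6)v^2}{(1-u)(1-u^2v)(1-u^3v^2)(1-u^4v^2)}.$$
The numerator lists the bidegrees of the $24$ forms $g_j$ of Corollary \ref{cor: basis}, and its symmetry reflects the Gorenstein property.
\end{example}

\subsection{An orbit without finite generation}
Choose $\gamma\ne0$ such that $z^{17}+z^5+z^4+\gamma$ has distinct roots $p_1,\dots,p_{17}$. Then $e_i(p)\ne0$ exactly for $i\in\{12,13,17\}$. The quotient map $\C^{17}\to\Spec T$ is \'etale at the non-zero points of the line $\C p$. Hence $T\cap I^{(m)}=\fq^{(m)}$, where $\fq$ is the prime ideal of the image of this line.

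After rescaling the $e_i$, the ideal $\fq$ is generated by the $e_i$ with $i\notin\{12,13,17\}$ together with the ideal $\fq_0\subset\C[e_{12},e_{13},e_{17}]$ of the monomial curve $(s^{12},s^{13},s^{17})$. Setting the other $e_i$ equal to zero maps $\bigoplus_m\fq^{(m)}$ onto $\bigoplus_m\fq_0^{(m)}$. Gonz\'alez and Karu \cite{GK} proved that the blow-up of $\P(12,13,17)$ at a general point is not a Mori dream space; equivalently, $\bigoplus_m\fq_0^{(m)}$ is not finitely generated. So $\cR_{\ge0}^G$ is not finitely generated, and by Noether's theorem neither is $\cR_{\ge0}$.

Finally, in each degree the filtration by order of vanishing is finite. Lifts of generators of $R$, together with $t$, therefore generate $\cR^G$. If $R$ were finitely generated, the same would hold for $\cR^G$ and for $\cR^G_{\ge0}$. This contradiction proves part (3) and completes the proof of Theorem \ref{thm: projective}. \qed

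\end{document}
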